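\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\vp}{v_\parallel}\newcommand{\tphi}{\widetilde\phi}\newcommand{\fn}{\mathfrak n}

\title{Neoclassical transport in a tokamak from the Vlasov--Poisson--Fokker--Planck system}
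\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a plasma with several species, confined in a solid torus by an axisymmetric magnetic field of size $1/\eps$. The particles are subject to their own electric field, to a loop voltage and to Fokker--Planck collisions. On the confinement time scale we prove that axisymmetric solutions converge, along subsequences and globally in time, to a weak solution of a nonlinear system of radial drift-diffusion equations. The data may be large and ill-prepared: only their mass and free energy have to be bounded. The coefficients are those of neoclassical theory and include the Ware pinch and the bootstrap current. Every collision frequency $\eps^{-\alpha}$ with $|\alpha|<1$ is allowed, from the banana regime to the Pfirsch--Schl\"uter regime.

\medskip\noindent\textsc{MSC2020 subject classifications:} 35Q83, 35Q84, 82D10, 76X05.
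\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a strongly magnetized plasma, collisions equilibrate particles quickly along the field lines and very slowly across them. The quality of confinement depends on the slow rate. In a torus this rate is much larger than in a uniform field, because guiding centers drift off the magnetic surfaces and some particles are trapped where the field is weak. The physical theory of these effects is called \emph{neoclassical} \cite{PS,GS,RHH,HH,HS}. It predicts different diffusion coefficients at high and low collision frequency. It also predicts an inward flow driven by the loop voltage \cite{Ware} and a toroidal current driven by the density gradient \cite{BCT}. These predictions come from formal expansions. Our goal is to derive them from a nonlinear kinetic model.

Our starting point is the work of Herda and Rodrigues \cite{HR}. They consider a uniform field of size $1/\eps$, a collision frequency $\eps^{-\alpha}$ with $|\alpha|<1$, and times of order $1/\eps$. They find that the Boltzmann--Gibbs relation holds line by line, and they justify the resulting model when the electric field is prescribed. They leave open both the self-consistent problem and the case of curved fields.

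On the same time scale, Bostan and Vu \cite{BV2,BV3} treat nonuniform fields and self-consistent potentials by relative entropy. In three dimensions they need well-prepared data and a regular solution of the limit system. They construct such solutions in a cylinder and leave the torus open. Stronger collisions lead to diffusion along the field \cite{BE,Herda}, and collisionless drifts in general fields are justified in \cite{FR}. Drivas, Ginsberg and Grayer \cite{DGG} obtain a radial equation from an anisotropic heat equation, where the kinetic effects above are absent. We know of no earlier derivation of neoclassical transport for a self-consistent plasma.

\subsection{The kinetic model and its reduction}

Let $(R,\varphi,z)$ be cylindrical coordinates and $\xi=R^2\nabla\varphi$ the generator of rotations. The plasma fills the solid torus $\Omega$ obtained by rotating a smooth bounded domain $\omega$ with $\overline\omega\subset\{R>0\}$. We identify axisymmetric functions on $\Omega$ with functions on $\omega$. The magnetic field is
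\[
B=I\,\nabla\varphi+\nabla\varphi\times\nabla\psi,\qquad\text{so that}\qquad \dv B=0,\quad B\times\xi=\nabla\psi ,
\]
with $I,\psi\in C^\infty(\overline\omega)$. We assume that $\psi$ has range $[0,1]$, equals $1$ exactly on $\partial\omega$, and has a single critical point, the magnetic axis, where $\psi=0$. Its other level sets in $\Omega$ are nested tori $\Sigma_\psi$. We write
\[
\int_\psi F=\int_{\Sigma_\psi}F\,\frac{dS}{|\nabla\psi|},\qquad\text{so that}\qquad\int_\Omega F\,dx=\int_0^1\Big(\int_\psi F\Big)d\psi .
\]

There are finitely many species $a$, with masses $m_a>0$, charges $Z_a\neq0$ and relative collision frequencies $\kappa_a>0$. Velocities are measured in thermal units. The distributions $f_a(t,x,v)\ge0$ solve
\begin{gather}
\sqrt{m_a}\,\nu\eps^2\partial_tf_a+v\cdot\nabla_xf_a+Z_a\Big(\nu\eps V\nabla\varphi-\nabla\phi+\frac{v\times B}{\eps\sqrt{m_a}}\Big)\cdot\nabla_vf_a=\kappa_a\nu\dv_v(vf_a+\nabla_vf_a),\label{vfp}\\
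-\delta^2\Delta\phi=\sum_aZ_an_a-n_b\quad\text{in }\Omega,\qquad\phi=0\quad\text{on }\partial\Omega.\label{poisson}
\end{gather}
Here $n_a=\int f_a\,dv$, and we also set $j_a=\int vf_a\,dv$. The Debye length $\delta>0$, the loop voltage $V\in\R$ and the axisymmetric background $n_b\in L^\infty(\Omega)$ are fixed. The scaled Larmor radius $\eps$ tends to zero, and the collision frequency $\nu$ may depend on $\eps$. One unit of $t$ corresponds to $1/(\nu\eps^2)$ transit times.

Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The free energy and the dissipation are
\[
\mathcal F=\sum_a\iint f_a\ln\frac{f_a}M+\frac{\delta^2}2\int|\nabla\phi|^2,\qquad
d=\frac1{\eps^2}\sum_a\frac{\kappa_a}{\sqrt{m_a}}\iint\frac{|vf_a+\nabla_vf_a|^2}{f_a}.
\]

\begin{definition}\label{def}
A \emph{free energy solution} is a distributional solution of \eqref{vfp}--\eqref{poisson} in $(0,\infty)\times\Omega\times\R^3$, with $\phi(t)\in H^1_0(\Omega)$, that has the following properties.
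\begin{enumerate}
\item Each $f_a$ is nonnegative and invariant under simultaneous rotation of $x$ and $v$ about the $z$-axis. It is weakly continuous from $[0,\infty)$ to $L^1$ and has constant mass.
\item $\|f_a(t)\|_{L^\infty}$ and $\mathcal F(t)$ are locally bounded, and for all $t\ge0$
\[
\mathcal F(t)+\int_0^td\ \le\ \mathcal F(0)+\frac V\eps\sum_a\frac{Z_a}{\sqrt{m_a}}\int_0^t\!\!\int_\Omega j_a\cdot\nabla\varphi .
\]
\end{enumerate}
\end{definition}

These are the natural properties of solutions with a reflecting wall, and we use nothing else about the wall. Such solutions exist for all bounded axisymmetric data with finite mass and free energy; see Appendix~\ref{app:ex}.

We now define the transport coefficients. Fix $\psi\in(0,1)$ and an axisymmetric potential $\phi$ of class $C^1$. Set
\[
b=B/|B|,\qquad\vp=v\cdot b,\qquad w=\tfrac12(|v|^2-\vp^2),\qquad p=v\cdot\xi,\qquad q=v\cdot\nabla\varphi .
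\]
A function is \emph{gyrotropic} if it depends on $v$ only through $(\vp,w)$, and $\cA$ denotes the average over rotations of $v$ about $b$. On $\Sigma_\psi\times\R^3$ we use
\[
\la G,H\ra_\psi=\int_\psi\int_{\R^3}GH\,e^{-\phi}M\,dv,\qquad\cQ(G,H)=\la\nabla_vG,\nabla_vH\ra_\psi,\qquad\cQ(G)=\cQ(G,G).
\]
Let $\cV$ be the Hilbert space of axisymmetric gyrotropic functions with $\la G,G\ra_\psi+\cQ(G)<\infty$. The collision operator and the parallel streaming operator are
\[
S=-\Delta_v+v\cdot\nabla_v,\qquad
\cK=\vp\,b\cdot\nabla_x+(w\dv b-b\cdot\nabla\phi)\,\partial_{\vp}-\vp w\dv b\;\partial_w .
\]
Let $\cI$ be the space of those $G\in\cV$ that are odd in $v$ and satisfy $\cK G=0$. For a linear combination $\gamma$ of $p$ and $q$, and for $\nu\in[0,\infty]$, define $\cR_\nu\gamma$ as follows.
\begin{itemize}
\item If $\nu=0$, it is the $\cQ$-orthogonal projection of $\gamma$ on $\cI$.
\item If $0<\nu<\infty$, it is a solution $G\in\cV$ of the \emph{drift-kinetic equation}
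\begin{equation}\label{dke}
\cK G+\nu SG=\nu\cA\gamma .
\end{equation}
\item If $\nu=\infty$, it is the $\cQ$-orthogonal projection of $\gamma$ on the line spanned by $e^\phi B\cdot v$.
\end{itemize}
The diffusivity, the cross coefficient and the conductivity are
\[
D=\la p-\cR_\nu p,p\ra_\psi,\qquad W=\la p-\cR_\nu p,q\ra_\psi,\qquad\sigma=\la\cR_\nu q,q\ra_\psi .
\]

Suppose that $\nu\to\nu_*$ as $\eps\to0$. Let $D_a,W_a,\sigma_a$ be the coefficients for the potential $Z_a\phi(t)$ and the frequency $\kappa_a\nu_*$, and let $\lambda_a=\kappa_a\sqrt{m_a}/Z_a^2$. The reduced model, for functions $u_a(t,\psi)$ and $\phi(t,x)$, is
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\partial_tN_a=\partial_\psi\big(\lambda_aD_a\,\partial_\psi u_a+V\,W_a\,u_a\big),\qquad N_a=u_a\int_\psi e^{-Z_a\phi},\\
&-\delta^2\Delta\phi=\sum_aZ_a\,u_a\,e^{-Z_a\phi}-n_b,\qquad\phi|_{\partial\Omega}=0,
\end{aligned}\right.
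\end{equation}
with zero flux at $\psi=0$ and $\psi=1$. The potential is in general not constant on $\Sigma_\psi$. It therefore modifies the orbits and the coefficients.

\subsection{Main analytical results}

\begin{theorem}\label{main}
Assume that, as $\eps\to0$,
\[
\nu\eps\to0,\qquad\frac{\eps|\ln\eps|^4}{\nu}\to0,\qquad\nu\to\nu_*\in[0,\infty].
\]
If $\nu_*=0$, assume also that $|B|$ is not constant on $\Sigma_\psi$, for almost every $\psi$. Let $(f_a^\eps,\phi^\eps)$ be free energy solutions whose initial masses and free energies are bounded uniformly in $\eps$. Then the following holds along a subsequence.
\begin{enumerate}
\item The radial densities $N_a^\eps=\int_\psi n_a^\eps$ converge weakly in $L^1(0,1)$ to $N_a$, locally uniformly in $t\ge0$.
\item For every $t_1>0$,
\[
f_a^\eps\to u_a(t,\psi)\,e^{-Z_a\phi}M\ \text{ in }L^1((0,t_1)\times\Omega\times\R^3),\qquad\phi^\eps\to\phi\ \text{ in }L^2(0,t_1;H^1_0).
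\]
Moreover $\sqrt{u_a}\in L^2(0,t_1;H^1(\Omega))$, and $\phi(t)\in C^1(\overline\Omega)$ for almost every $t$.
\item The limit solves \eqref{limit}. More precisely, the flux is integrable on $(0,t_1)\times(0,1)$, and for all $\zeta\in C^1([0,1])$ and $t\ge0$
\[
\int_0^1\big(N_a(t)-N_a(0)\big)\zeta\,d\psi=-\int_0^t\!\!\int_0^1\big(\lambda_aD_a\partial_\psi u_a+VW_au_a\big)\zeta'\,d\psi\,dt'.
\]
\item The toroidal currents converge weakly in $L^1((0,t_1)\times(0,1))$:
\[
\frac{Z_a}{\eps\sqrt{m_a}}\int_\psi j_a^\eps\cdot\nabla\varphi\ \rightharpoonup\ -W_a\,\partial_\psi u_a+\frac V{\lambda_a}\sigma_a\,u_a .
\]
\end{enumerate}
\end{theorem}

The assumptions cover $\nu=\eps^{-\alpha}$ for every $|\alpha|<1$. The case $\nu_*=0$ is the banana regime, and $\nu_*=\infty$ is the Pfirsch--Schl\"uter regime. The term $VW_au_a$ in the flux is the Ware pinch. The term $-W_a\partial_\psi u_a$ in the current contains the bootstrap current. The fact that both involve the same coefficient is Onsager's relation. No uniform $L^\infty$ bound on the data is needed, and the existence of a global solution of \eqref{limit} is part of the conclusion.

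The next statement shows that the coefficients are well defined, and compares the regimes. Let $\mathsf f(x)$ be the Maxwellian fraction of trapped particles at $x$, defined in Section~\ref{s:model}. If $\phi$ is constant on $\Sigma_\psi$, then $\mathsf f=(1-|B|/\max_{\Sigma_\psi}|B|)^{1/2}$.

\begin{proposition}\label{coef}
For $0<\nu<\infty$, equation \eqref{dke} has a solution in $\cV$, unique up to a constant. For every $\nu\in[0,\infty]$ one has $W=\la q-\cR_\nu q,p\ra_\psi$. Write $D_\nu$ for $D$, and let $D_{\rm cl}=\int_\psi e^{-\phi}|\nabla\psi|^2/|B|^2$ be the classical diffusivity. Then
\begin{gather*}
D_{\rm cl}\le D_\infty\le D_\nu\le D_0\le\int_\psi R^2e^{-\phi},\\
D_\infty=\int_\psi R^2e^{-\phi}-\frac{\big(\int_\psi I\big)^2}{\int_\psi|B|^2e^\phi},\qquad
D_0\ge D_{\rm cl}+\int_\psi\frac{I^2}{|B|^2}\,\mathsf f\,e^{-\phi}.
\end{gather*}
\end{proposition}

Theorem~\ref{main} has two main limitations. It concerns axisymmetric solutions, as neoclassical tokamak theory does. Also, we do not prove uniqueness for \eqref{limit}, which is why we need subsequences.

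The main difficulty is that the flux is a second-order quantity in $\eps$, whereas the free energy controls the electric field only in $L^2$. The conservation of canonical angular momentum removes the electric field from the radial balance. To compute the remaining friction term we use a renormalized equation, as in the diffusion limits of \cite{EM,Herda}. Strong compactness is obtained on short time windows with little dissipation, in the spirit of the one-block estimate of \cite{GPV}.

The banana regime is the most delicate. There the flux is determined by a term of relative size $\nu$, so we must follow adiabatic invariants of the unknown field with an error $o(\nu)$. The key is a uniform $L^2$ bound on the density averaged over Larmor disks. We obtain it by combining a pressure estimate in the manner of Lions \cite{Lions} with Delort's symmetrization \cite{Delort}.

\subsection*{Structure of the paper}
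Section~\ref{s:formal} collects some identities and gives a formal derivation. Section~\ref{s:model} studies the problems that define the reduced model and proves Proposition~\ref{coef}. Section~\ref{s:proof} proves Theorem~\ref{main}, and Section~\ref{s:ext} discusses open questions. The appendices contain the pressure estimate and the construction of solutions.

\section{Heuristic considerations}\label{s:formal}

\subsection{Notation and identities}

Write $\partial_s=\nu\eps^2\partial_t$ for the derivative in transit time. Whenever a single species is discussed, we drop its index and take $m_a=Z_a=\kappa_a=1$. The general case follows from the substitution
\[
(\partial_s,\ \phi,\ \eps,\ \nu,\ V)\ \longrightarrow\ (\sqrt{m_a}\,\partial_s,\ Z_a\phi,\ \eps\sqrt{m_a}/Z_a,\ \kappa_a\nu,\ V/\lambda_a),
\]
which multiplies the slow time $t$ by $\lambda_a$. The sign of $\eps$ plays no role. Set
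\[
\Pi\chi=\int\chi M\,dv,\qquad\cT_\phi=v\cdot\nabla_x-\nabla\phi\cdot\nabla_v,\qquad\cG=(v\times B)\cdot\nabla_v .
\]
The operators $\cT_\phi$ and $\cG$ are skew-symmetric for the measure $e^{-\phi}M\,dx\,dv$, and
\begin{equation}\label{div}
\Pi\cT_\phi\chi=e^\phi\dv\big(e^{-\phi}\Pi(v\chi)\big).
\end{equation}
Away from the axis, $\cG$ generates the rotations of $v$ about $b$, and its kernel consists of the gyrotropic functions. If $\rho_t$ is the flow of $v\times b$, then on functions with $\cA\chi=0$ it has the inverse
\[
\cG^{-1}\chi=\frac1{2\pi|B|}\int_0^{2\pi}t\,\chi(x,\rho_tv)\,dt .
\]
This inverse has zero gyroaverage. It preserves smoothness, compact support and parity in $v$.

For gyrotropic $\chi$ one has $\cA\cT_\phi\chi=\cK\chi$, because $\cA(v\otimes v)=\vp^2\,b\otimes b+w(\mathrm{Id}-b\otimes b)$. The vector field $\cK$ is skew-symmetric for $\la\cdot,\cdot\ra_\psi$ and reverses parity in $v$. Since $\dv b=-b\cdot\nabla\ln|B|$, it annihilates
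\[
\psi,\qquad\cE=\tfrac12|v|^2+\phi,\qquad\mu=w/|B| .
\]
Axisymmetry gives
\begin{equation}\label{pstar}
\cT_\phi p=0,\qquad\cG p=v\cdot\nabla\psi,\qquad\text{hence}\qquad(\cT_\phi+\eps^{-1}\cG)(\psi-\eps p)=0 .
\end{equation}
Moreover $\cA(p\,v\cdot\nabla\psi)=w\,\xi\cdot\nabla\psi=0$. By \eqref{div} and the divergence theorem, every gyrotropic $\chi$ therefore satisfies
\begin{equation}\label{pT}
\la p,\cT_\phi\chi\ra_\psi=\la1,\cT_\phi(p\chi)\ra_\psi=\partial_\psi\la p\,v\cdot\nabla\psi,\chi\ra_\psi=0 .
\end{equation}
Finally, if $\gamma$ is linear in $v$, then $S\gamma=\gamma$ and $\cQ(\gamma,H)=\la\gamma,H\ra_\psi$.

\subsection{Formal derivation}

This subsection is not used in the proofs. The function $h=fe^\phi/M$ solves
\begin{equation}\label{heq}
\partial_sh+\cT_\phi h+\eps^{-1}\cG h+\nu Sh=h\,\partial_s\phi+\nu\eps V(qh-\nabla\varphi\cdot\nabla_vh).
\end{equation}
Insert $h=u(t,x)+\eps\widehat g+\cdots$. The leading terms give $v\cdot\nabla u+\cG\widehat g=0$. Hence $u$ is a function of $\psi$, and $\widehat g=G-u'p$ with $G$ gyrotropic. The gyroaverage of the next order is \eqref{dke}, with
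\begin{equation}\label{gamma}
\gamma=u'p+Vu\,q .
\end{equation}
By \eqref{pstar}, only collisions and the loop voltage change $\psi-\eps p$. The radial flux is thus $\la\widehat g,p\ra_\psi-VN$, which equals $-Du'-VWu$.

When $\nu\to0$, the function $G$ becomes constant along orbits. It is then selected by minimizing $\cQ(G-\gamma)$, which is the form taken here by the variational principle of \cite{RHH}.

\section{Analysis of the asymptotic model}\label{s:model}

\subsection{The drift-kinetic equation}

We fix $\psi$ and $\phi\in C^1$, and drop the index $\psi$ from the brackets. Let $\theta\in\mathbf T$ be a smooth poloidal angle, so that $B\cdot\nabla\theta\ne0$. Let $\cC\subset\cV$ be the dense subspace of $C^1$ functions with compact support. For $\chi\in\cC$, \eqref{div} gives
\[
\Pi\cK\chi=e^\phi B\cdot\nabla y_\chi,\qquad y_\chi=e^{-\phi}|B|^{-1}\Pi(\vp\chi).
\]
We call $\chi$ \emph{admissible} if $y_\chi$ is constant. Even functions of $v$ are admissible. We fix a smooth compactly supported function $\varpi(\vp,w)$ with $\Pi(\vp\varpi)=1$.

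\begin{lemma}\label{mult}
Let $G\in\cV$ and $F\in\cV'$ satisfy $\la G,\cK\chi\ra=F(\chi)$ for all admissible $\chi$. Then there is $c(\theta)\in L^2$ such that $\la G+c,\cK\chi\ra=F(\chi)$ for all $\chi\in\cC$.
\end{lemma}

\begin{proof}
Let $\ell(\chi)=F(\chi)-\la G,\cK\chi\ra$. The function $\chi-y_\chi e^\phi|B|\varpi$ is admissible, so $\ell(\chi)=\ell(y_\chi e^\phi|B|\varpi)$. This is a linear form in $y_\chi$, continuous on $H^1(\mathbf T)$, that vanishes on constants. It therefore equals $\int_\psi c\,B\cdot\nabla y_\chi=\la c,\cK\chi\ra$ for some $c\in L^2$.
\end{proof}

\begin{lemma}\label{skew}
If $G,H\in\cV$ and $\cK G,\cK H\in\cV'$, then $\la\cK G,H\ra=-\la\cK H,G\ra$.
\end{lemma}

\begin{proof}
By polarization we may take $H=G$. Cutoffs by functions of $\cE$ commute with $\cK$ and converge strongly on $\cV$, so we may assume that $G$ has compact support. Write $\cK=(b\cdot\nabla\theta)(\vp\partial_\theta+\mathcal Z)$, where $\mathcal Z$ is a vector field in the velocity variables with continuous coefficients. Then $\mathcal ZG\in L^2$, and so $\vp\partial_\theta G\in L^2_\theta H^{-1}_v$.

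Mollification in $\theta$ commutes with $\vp\partial_\theta$. It yields $G_j\in H^1$ with $G_j\to G$ in $\cV$ and $\cK G_j\to\cK G$ in $\cV'$. We conclude from $\la\cK G_j,G_j\ra=0$.
\end{proof}

The potential energy of a particle with magnetic moment $\mu$ has the maximum
\[
U(\mu)=\max_{\Sigma_\psi}\,(\mu|B|+\phi),
\]
which is a Lipschitz function of $\mu$. The particle is \emph{passing} if $\cE>U(\mu)$ and \emph{trapped} if $\cE<U(\mu)$. We set $\mathsf f(x)=\int_{\{\cE<U(\mu)\}}M\,dv$ and $\mathcal O=\{(\cE,\mu):\mu>0,\ \cE>U(\mu)\}$.

\begin{lemma}\label{passing}
Every $G\in\cI$ has the form $\operatorname{sgn}(\vp)F(\cE,\mu)$ with $F=0$ outside $\mathcal O$. If $|B|$ is not constant on $\Sigma_\psi$, then the functions of this form with $F\in C_c^\infty(\mathcal O)$ are dense in $\cI$.
\end{lemma}

\begin{proof}
On $\{\vp>0\}$ use the coordinates $(\theta,\cE,\mu)$. There $\cK=\vp(b\cdot\nabla\theta)\partial_\theta$, and the measure is a constant times
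\[
\frac{e^{-\cE}}{\vp\,|b\cdot\nabla\theta|}\,d\theta\,d\cE\,d\mu .
\]
Test $\cK G=0$ against the even functions $a(\theta)\Xi(\cE,\mu)$. This shows that $G|_{\vp>0}$, extended by zero to $\{\cE<\mu|B|+\phi\}$, has zero $\theta$-derivative on the whole circle. It is thus a function $F(\cE,\mu)$, which vanishes when $\cE<U(\mu)$.

We turn to density. We first truncate the values of $F$, then cut off large $\cE$, and finally use a logarithmic cutoff near $\mu=0$. These operations converge in $\cV$, the last one because a line has zero capacity in $\R^3$. So we may assume that $F$ vanishes outside a compact subset of $\{\mu>0\}$. Then $\cQ(G)$ is comparable to
\[
\int_{\mathcal O}\int_{\mathbf T}\Big(\vp\,F_\cE^2+\frac1{\vp}\big(|B|F_\cE+F_\mu\big)^2\Big)\,d\theta\,d\cE\,d\mu,\qquad\vp=\sqrt{2(\cE-\mu|B|-\phi)} .
\]
Since $|B|$ is not constant, the second term controls $\int_{\mathcal O}|\nabla F|^2$. On almost every line parallel to $b$ in velocity space, $G$ is continuous, odd, and zero on trapped particles. Hence $F$ has zero trace on $\{\cE=U(\mu)\}$, and $F\in H^1(\R^2)$.

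Consider the translates $F(\cE-\beta,\mu)$ with $0<\beta<1$. The first term above stays bounded because $F\in H^1$. The second stays bounded because $1/\vp$ decreases with $\cE$. The corresponding functions therefore converge weakly to $G$ in $\cV$ as $\beta\to0$. Each translate is compactly supported in $\mathcal O$ and can be mollified. A closed subspace is weakly closed, which ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coef}]
Let $0<\nu<\infty$ and $\beta>0$. J.-L.~Lions' version of the Lax--Milgram theorem, used as in \cite{Degond}, gives $G_\beta\in\cV$ with $(\beta+\cK+\nu S)G_\beta=\nu\cA\gamma$. By Lemma~\ref{skew},
\[
\beta\la G_\beta,G_\beta\ra+\nu\cQ(G_\beta)=\nu\cQ(\gamma,G_\beta).
\]
So $G_\beta-\Pi G_\beta$ is bounded in $\cV$ and $\beta G_\beta\to0$. A weak limit of $G_\beta-\Pi G_\beta$ solves \eqref{dke} against admissible functions, and Lemma~\ref{mult} turns it into a solution. By Lemma~\ref{skew}, the difference of two solutions does not depend on $v$. It is then annihilated by $\cK$, hence constant.

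The identity for $W$ amounts to $\la\cR_\nu p,q\ra=\la\cR_\nu q,p\ra$, which is clear for projections. For $0<\nu<\infty$, let $G=\cR_\nu p$ and $H(v)=-(\cR_\nu q)(-v)$. Then $-\cK H+\nu SH=\nu\cA q$. Lemma~\ref{skew} gives $\la G,q\ra=\la p,H\ra=\la p,\cR_\nu q\ra$.

In all cases $G=\cR_\nu p$ satisfies $\cQ(p-G,G)=0$, so $D_\nu=\cQ(p-G)$. This gives the formula for $D_\infty$, since $B\cdot\xi=I$, and also $D_0\le\cQ(p)=\int_\psi R^2e^{-\phi}$.

Let $0<\nu<\infty$. Averaging \eqref{dke} in $v$ shows that the part of $G$ that is linear in $v$ is a multiple of $e^\phi B\cdot v$. Hermite components are $\cQ$-orthogonal, so $D_\nu\ge D_\infty$. For $H\in\cI$, Lemma~\ref{skew} gives $\cQ(p-G,H)=0$. Hence $D_\nu=\cQ(p-G,p-H)$, and so $D_\nu\le D_0$.

Finally, for gyrotropic $H$,
\[
\cQ(p-H)=\cQ(p-\cA p)+\cQ(\cA p-H)=D_{\rm cl}+\cQ(I\vp/|B|-H).
\]
This proves both lower bounds, because elements of $\cI$ vanish on trapped particles.
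\end{proof}

\subsection{The Poisson--Boltzmann equation}

The following convexity argument is that of \cite{HR}, with surfaces in place of lines.

\begin{lemma}\label{PB}
Given nonnegative $N_a\in L^1(0,1)$, at most one $\phi\in H^1_0\cap L^\infty$ solves \eqref{poisson} with $n_a=N_ae^{-Z_a\phi}/\int_\psi e^{-Z_a\phi}$.
\end{lemma}

\begin{proof}
For two solutions, $\delta^2\int|\nabla(\phi-\phi')|^2=\sum_a\int(n_a-n_a')Z_a(\phi-\phi')$. Each term on the right is nonpositive, because $\Phi\mapsto\ln\int_\psi e^{-\Phi}$ is convex.
\end{proof}

\section{Mathematical justification of the limiting process}\label{s:proof}

We work on a bounded time interval $[0,t_1]$, and a diagonal extraction then gives the result for all times. Constants never depend on $\eps$. We write $n=\sum_an_a$ and $\rho=\sum_aZ_an_a$. Convolutions are taken in the poloidal plane $\R^2$. We fix a smooth radial mollifier $J\ge0$, supported in the unit disk and positive on the disk of radius $3/4$, and set $J_\ell=\ell^{-2}J(\cdot/\ell)$.

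\subsection{A priori estimates}

\begin{lemma}\label{apriori}
One has $\int_0^{t_1}d\le C$ and, for $t\le t_1$,
\begin{equation}\label{bounds}
\sum_a\iint f_a\,(1+|v|^2+|\ln f_a|)+\int n|\ln n|+\|\phi\|_{H^1}+\|\phi\|_{L^\infty}\le C .
\end{equation}
For $\vartheta\in H^1(\omega)$,
\begin{equation}\label{trud}
\int n\,\vartheta^2\le C\|\vartheta\|_{H^1}^2,\qquad\int|j_a||\vartheta|\le C\eps\sqrt d\,\|\vartheta\|_{H^1},\qquad\|\partial_s\phi\|_{L^2}\le C\eps\sqrt d .
\end{equation}
Let $\eta\in C_c^\infty(\omega)$ and $\mathsf L=-(2\pi\delta^2)^{-1}\ln|\cdot|$. Locally in the interior of $\{\eta=1\}$,
\begin{equation}\label{split}
\phi=\mathsf L*(\eta\rho)+\phi^r\qquad\text{with}\qquad\|\phi^r(t)\|_{H^2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Since $j_a=\int(vf_a+\nabla_vf_a)\,dv$, the Cauchy--Schwarz inequality gives
\[
\int|j_a||\vartheta|\le C\eps\sqrt d\,\Big(\int n\vartheta^2\Big)^{1/2}.
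\]
The work of the loop voltage is therefore at most $C\int\sqrt d$, and we obtain bounds on $\mathcal F$ and $\int d$. The entropy and energy bounds in \eqref{bounds} follow in the standard way.

The Green function of $\Omega$ is at most $1/(4\pi|x-y|)$. Its integral in $\varphi$ has a logarithmic singularity in the poloidal plane. The inequality $\alpha\beta\le\alpha\ln\alpha+e^\beta$ then bounds $\|\phi\|_{L^\infty}$. The same inequality, combined with Trudinger's inequality in $\omega$, gives the first two bounds in \eqref{trud}.

For the third bound, let $F$ be smooth and axisymmetric. Test the continuity equations against $(-\Delta)^{-1}F$, which is Lipschitz and vanishes on $\partial\Omega$. This gives
\[
\Big|\int F\,\partial_s\phi\Big|\le C\sum_a\int|j_a|\,|\nabla(-\Delta)^{-1}F|\le C\eps\sqrt d\,\|F\|_{L^2}.
\]
Finally, $\phi^r$ is bounded. Where $\eta=1$, its planar Laplacian equals $\delta^{-2}n_b-R^{-1}\partial_R\phi$, which is bounded in $L^2$. This proves \eqref{split}.
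\end{proof}

The next estimate is needed only when $\nu_*=0$. It is proved in Appendix~\ref{app:p}.

\begin{proposition}\label{pressure}
Let $0\le\eta\in C_c^\infty(\omega)$, $\fn=\eta Rn$ and $P(t)=\|J_\eps*\fn(t)\|_{L^2(\R^2)}$. Then $\int_0^{t_1}P^2\le C$.
\end{proposition}

Fix a species. With $h=fe^\phi/M$, set
\[
k=\frac h{1+h},\qquad\bar k=\Pi k,\qquad g=\frac{k-\bar k}\eps,\qquad\Phi=\frac{\partial_s\phi}\eps .
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(M\,dx\,dv)$. Since $\phi$ is bounded, $\iint|\nabla_vh|^2h^{-1}M\le C\eps^2d$. The Gaussian Poincar\'e inequality then gives
\begin{equation}\label{gb}
\|g\|+\|\nabla_vg\|+\|\Phi\|\le C\sqrt d,\qquad0\le k\le1,\qquad|g|\le1/\eps .
\end{equation}

For fixed $\eps$, $f$ is bounded and $\nabla_vf\in L^2_{\rm loc}$. Also $n(t)\in L^{5/3}$, so $\phi(t)\in W^{2,5/3}(\omega)$, and $\partial_t\phi\in L^2$. The commutator lemma of DiPerna and Lions \cite{DL} therefore justifies the chain rule in \eqref{heq}. We obtain
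\begin{equation}\label{keq}
\partial_sk+\cT_\phi k+\eps^{-1}\cG k+\nu Sk=\eps\,k(1-k)\Phi+\nu\eps V\,\bar k(1-\bar k)\,q+\nu\eps^2r,
\end{equation}
where
\[
r=\frac{2|\nabla_vh|^2}{\eps^2(1+h)^3}+Vg\,(1-k-\bar k)\,q-V\nabla\varphi\cdot\nabla_vg,\qquad\iint|r|M\le C(1+d).
\]
Note that $\cT_\phi k=v\cdot\nabla_xk-\eps\nabla\phi\cdot\nabla_vg$, $\eps^{-1}\cG k=\cG g$ and $Sk=\eps Sg$. By a cutoff in $v$, we may test \eqref{keq} against bounded functions with bounded derivatives that have compact support in $(t,x)$.

\subsection{Compactness arguments}

From now on a superscript $\eps$ marks the solutions, and plain letters denote their limits.

\subsubsection*{The radial balance}
Let $\zeta\in C_c^\infty(\R)$ vanish on $[1-2\beta,\infty)$, for some $\beta>0$. Let $\eta(\psi)$ be equal to $1$ for $\psi\le1-\beta$ and to $0$ near the wall. Test \eqref{vfp} against $\eta(\psi)\zeta(\psi-\eps p)$. By \eqref{pstar},
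\begin{equation}\label{radial}
\frac d{dt}\iint f^\eps\eta\,\zeta(\psi-\eps p)=\iint\eta\,\zeta'(\psi-\eps p)\Big(\xi\cdot\frac{vf^\eps+\nabla_vf^\eps}\eps-Vf^\eps\Big)+\mathrm{err}.
\end{equation}
The error comes from $\eta'$, and on its support $|v|\ge c/\eps$. Split $\sqrt{f^\eps/M}$ into its $v$-average and the remainder. The Gaussian inequality $\Pi(|v|^2\chi^2)\le C\,\Pi|\nabla_v\chi|^2$, valid when $\Pi\chi=0$, gives
\[
\iint_{|v|\ge c/\eps}|v|^2f^\eps\le C(\eps^2d+e^{-c'/\eps^2}).
\]
Hence
\[
\int_0^{t_1}|\mathrm{err}|\le\frac C{\nu\eps^2}\int_0^{t_1}\!\!\iint_{|v|\ge c/\eps}|v|f^\eps\le C\,\frac\eps\nu\ \to\ 0 .
\]

The main term in \eqref{radial} is bounded by $C(1+\sqrt d)$, and the quantity being differentiated equals $\int N^\eps\zeta+O(\eps)$. Thus $\int N^\eps(t)\zeta$ is equicontinuous in $t$, up to an error that tends to zero uniformly. The mass is constant, so the same holds for all smooth $\zeta$ that are constant near $1$. The $N^\eps(t)$ are equi-integrable by \eqref{bounds}. The Arzel\`a--Ascoli theorem then gives assertion (1) along a subsequence, which we now fix.

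\subsubsection*{Time windows}
Set
\[
T=(\nu\eps)^{-1/2},\qquad\Lambda=\nu\eps^2T .
\]
Then $T\to\infty$, $\eps T\to0$ and $\nu T\to\infty$. The \emph{window} at $t$ consists of the times $t+\Lambda\tau$ with $0<\tau<1$. On it, $\partial_s=T^{-1}\partial_\tau$. The averages
\[
A^\eps(t)=\int_0^1d^\eps(t+\Lambda\tau)\,d\tau
\]
are bounded in $L^1(0,t_1)$. We shall use twice the following elementary fact.

\begin{lemma}\label{glob}
Let $A^\eps\ge0$ be bounded in $L^1(0,t_1)$, and let $|X^\eps|\le C(1+\sqrt{A^\eps})$ on a measurable set $\mathcal S\subset(0,t_1)$. Suppose that for almost every $t\in\mathcal S$, $X^\eps(t)\to0$ along every subsequence on which $A^\eps(t)$ is bounded. Then $X^\eps\to0$ in $L^1(\mathcal S)$.
\end{lemma}

\begin{proof}
On $\{A^\eps\le K\}$ use dominated convergence. The rest contributes at most $C/\sqrt K$.
\end{proof}

\begin{lemma}\label{window}
Fix $t$ and a subsequence on which $A^\eps(t)$ is bounded. Then, on the window at $t$,
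\[
f_a^\eps\to u_a(t,\psi)\,e^{-Z_a\phi(t)}M\ \text{ in }L^1(d\tau\,dx\,dv),\qquad\phi^\eps\to\phi(t)\ \text{ in }L^\infty_\tau L^2_x .
\]
Here $\phi(t)$ is the solution of the problem in Lemma~\ref{PB} with data $N_a(t)$, and $u_a=N_a/\int_\psi e^{-Z_a\phi}$.
\end{lemma}

\begin{proof}
Choose $e(v)=v\,e_0(|v|)$, smooth and compactly supported, with $\Pi(v\otimes e)=\mathrm{Id}$. Take the moments of \eqref{keq} against $1$ and $e$. By \eqref{bounds} and \eqref{gb},
\begin{align*}
\partial_\tau\bar k^\eps&=-\eps T\dv\Pi(vg^\eps)+O(\eps T),\\
\nabla\bar k^\eps&=\Pi(eg^\eps)\times B-\eps T^{-1}\partial_\tau\Pi(eg^\eps)-\eps\dv\Pi(e\otimes v\,g^\eps)+O(\eps+\nu\eps),
\end{align*}
with errors measured in $L^1((0,1)\times\Omega)$. So $\nabla_{\tau,x}\bar k^\eps$ is the sum of a bounded sequence in $L^1$ and of a sequence tending to zero in $H^{-1}$. It is therefore precompact in $W^{-1,m}_{\rm loc}$ for $1<m<4/3$. Since $\bar k^\eps$ is bounded, it is precompact in $L^1$.

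Any limit is annihilated by $\partial_\tau$ and by $B\cdot\nabla$. Being axisymmetric, it is a function of $\psi$. Now $k^\eps-\bar k^\eps\to0$, and $h^\eps$ is bounded in $L^1(M\,dx\,dv)$. Hence, along a further subsequence, $h^\eps$ converges in measure to a finite function $u(\psi)$.

By \eqref{trud}, $\phi^\eps$ varies by $O(\eps T)$ in $L^2$ over the window. It is bounded in $H^1_0\cap L^\infty$, so we may assume that it converges in $L^\infty_\tau L^2_x$ to a time-independent function $\phi$. The $f^\eps$ are equi-integrable and tight, so they converge in $L^1$ to $ue^{-\phi}M$.

The limits satisfy \eqref{poisson}, and by assertion (1) their radial densities are $N_a(t)$. By Lemma~\ref{PB} they do not depend on the extraction.
\end{proof}

By Fatou's lemma, $\liminf A^\eps(t)<\infty$ for almost every $t$. Lemma~\ref{window} thus defines $f(t)=ue^{-\phi}M$ for almost every $t$. This function is measurable in $t$, being the limit of window averages along a measurably chosen subsequence. Apply Lemma~\ref{glob} to
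\[
X^\eps(t)=\int_0^1\|f^\eps(t+\Lambda\tau)-f(t)\|_{L^1}\,d\tau .
\]
Since translations are continuous in $L^1$, we obtain $f^\eps\to f$ in $L^1$. The potentials are uniformly bounded, so
\[
\|\nabla(\phi^\eps-\phi)\|_{L^2}^2\le C\sum_a\|n_a^\eps-n_a\|_{L^1}.
\]
This proves the convergences in assertion (2). It also gives $\sqrt{h^\eps}\to\sqrt u$ and $k^\eps\to k=u/(1+u)$ in $L^2(M\,dt\,dx\,dv)$.

\subsubsection*{The first-order fluctuation}
Extract once more, so that $g^\eps\rightharpoonup g$ and $\eps^{-1}\nabla_v\sqrt{h^\eps}\rightharpoonup\Xi$ weakly in $L^2$. Then $\nabla_vg=2\sqrt u\,(1+u)^{-2}\,\Xi$. Setting $\widehat g=(1+u)^2g$, we get
\begin{equation}\label{cur}
\eps^{-1}(vf^\eps+\nabla_vf^\eps)\ \rightharpoonup\ 2\sqrt u\,\Xi\,e^{-\phi}M=\nabla_v\widehat g\;e^{-\phi}M\qquad\text{weakly in }L^1 .
\end{equation}

The limit of \eqref{keq} is $v\cdot\nabla k+\cG g=0$. Hence
\[
|\nabla k|\le C\sqrt u\,(1+u)^{-2}\big(\Pi|\Xi|^2\big)^{1/2}.
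\]
The chain rule, applied to truncations, gives $\sqrt u\in L^2(0,t_1;H^1)$. For almost every $t$, $u(t)$ is then in every $L^m(\omega)$ with $m<\infty$, and so $\phi(t)\in C^1(\overline\Omega)$. This completes the proof of (2). By \eqref{pstar}, we also have
\begin{equation}\label{G}
\widehat g=G-u'p,\qquad\text{with }G(t,\psi)\in\cV\text{ for almost every }(t,\psi).
\end{equation}

We now pass to the limit in \eqref{radial}. The radial flux is $\la\widehat g,p\ra_\psi-VN$. It is integrable by \eqref{cur}, so the test functions may be extended to $C^1([0,1])$. Again by \eqref{cur}, the toroidal current converges to $\la\widehat g,q\ra_\psi$. Note that $N=u\la q,p\ra_\psi$. In view of \eqref{G} and Proposition~\ref{coef}, assertions (3) and (4) follow once we show that, for almost every $(t,\psi)$,
\begin{equation}\label{goal}
\la G,p\ra_\psi=\la\cR_{\nu_*}\gamma,p\ra_\psi,\qquad\la G,q\ra_\psi=\la\cR_{\nu_*}\gamma,q\ra_\psi,
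\end{equation}
where $\gamma$ is given by \eqref{gamma}.

\subsection{Identification of the flux}

Let $\chi$ be smooth, axisymmetric and gyrotropic, with compact support in $(t,x)$ away from the axis. Assume that it is either compactly supported in $v$ or independent of $v$, and that $\Pi(\vp\chi)/|B|$ is constant on each surface. Test \eqref{keq} against $\chi/\eps$. The two singular terms vanish, because $\cG\chi=0$ and $\dv\Pi(v\chi)=0$.

The terms containing $\nu\eps\,\partial_tk^\eps$ and $\nu\eps r^\eps$ tend to zero. Next, $\Phi^\eps=\nu\eps\,\partial_t\phi^\eps$ is bounded in $L^2$ and tends to zero in distributions. Since $k^\eps$ converges strongly, the term containing $\Phi^\eps$ also tends to zero. We are left with
\begin{equation}\label{weak}
\int\Big[-(g^\eps,v\cdot\nabla\chi)-(\nabla\phi^\eps\cdot\nabla_vg^\eps,\chi)+\nu(\nabla_vg^\eps,\nabla_v\chi)-\nu V\big(\bar k^\eps(1-\bar k^\eps)q,\chi\big)\Big]dt=o(1).
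\end{equation}
Because $\nabla\phi^\eps$ converges strongly, the first two terms tend to
\[
-\iint\la g,\cT_\phi(e^\phi\chi)\ra_\psi\,d\psi\,dt=-\iint(1+u)^{-2}\la G,\cK(e^\phi\chi)\ra_\psi\,d\psi\,dt .
\]
Here we used \eqref{G} and \eqref{pT}.

We may multiply $\chi$ by any test function of $(t,\psi)$, so the limit relation holds on almost every surface. We apply it to $|B|\varpi$, and to $\chi_0-\varpi\,\Pi(\vp\chi_0)$ with $\chi_0(\theta,\vp,w)$ in a countable $C^1$-dense family. On each surface, the products of these functions with $e^\phi$ span a dense set of admissible functions. Recall that $(1+u)^2k(1-k)=u$. For almost every $(t,\psi)$ and all admissible $\chi$, we obtain
\begin{equation}\label{cell}
\begin{cases}
\la G,\cK\chi\ra_\psi=\nu_*\,\cQ(G-\gamma,\chi)&\text{if }\nu_*<\infty,\\
\cQ(G-\gamma,\chi)=0&\text{if }\nu_*=\infty .
\end{cases}
\end{equation}
In the second case we divided \eqref{weak} by $\nu$.

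\smallskip
\emph{The case $0<\nu_*<\infty$.} By Lemma~\ref{mult} and Proposition~\ref{coef}, $G$ differs from $\cR_{\nu_*}\gamma$ by a function of $\theta$. This proves \eqref{goal}.

\smallskip
\emph{The case $\nu_*=\infty$.} If $\chi$ does not depend on $v$, the terms of \eqref{weak} that carry a factor $\nu$ vanish. Hence $\la G,\cK\chi\ra_\psi=0$ for all $\chi(\theta)$. This means that $\vp\Pi(\vp G)$, the linear part of $G$, is a multiple of $e^\phi B\cdot v$.

The function $e^\phi B\cdot v$ is a limit in $\cV$ of admissible functions, by a radial cutoff in $v$. So \eqref{cell} gives $\la G-\gamma,e^\phi B\cdot v\ra_\psi=0$. The linear part of $G$ is therefore $\cR_\infty\gamma$, which proves \eqref{goal}.

\smallskip
\emph{The case $\nu_*=0$.} Testing \eqref{cell} against even functions shows that the odd part of $G$ belongs to $\cI$. To prove \eqref{goal}, it remains to show that
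\begin{equation}\label{orth}
\cQ(G-\gamma,\chi)=0\qquad\text{for all }\chi\in\cI .
\end{equation}

\subsection{Adiabatic invariants in the banana regime}

Assume $\nu\to0$. Fix $F\in C_c^\infty(\R\times(0,\infty))$, a compact interval $\mathsf I\subset(0,1)$, and a smooth function $\zeta(\psi)$ supported in $\mathsf I$. For a potential $\phi$, set
\[
\chi[\phi]=\operatorname{sgn}(\vp)\,\zeta(\psi)\,F\big(\tfrac12|v|^2+\phi,\mu\big).
\]
Let $\mathcal S$ be the set of times at which $\phi(t)$ is $C^1$ and the support of $F$ lies in the passing region $\mathcal O$ of $\phi(t)$, for all $\psi\in\mathsf I$. We shall prove that, for almost every $t\in\mathcal S$,
\begin{equation}\label{orth2}
\big(\nabla_vg(t),e^{-\phi(t)}\nabla_v\chi[\phi(t)]\big)=V\big(k(1-k)\,q,\ e^{-\phi(t)}\chi[\phi(t)]\big).
\end{equation}
Let $(F,\mathsf I,\zeta)$ run through a suitable countable family. By the continuity of $\phi(t)$, \eqref{orth2} then gives \eqref{orth} for almost every $(t,\psi)$ and all $\chi=\operatorname{sgn}(\vp)F$ with $F\in C_c^\infty(\mathcal O)$. Lemma~\ref{passing} extends this to all of $\cI$.

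Let $\omega'\Subset\omega$ be a smooth neighborhood of $\{\psi\in\mathsf I\}$. Choose a cutoff $\eta\ge0$ equal to $1$ near $\overline{\omega'}$, and let $\fn$ and $P$ be as in Proposition~\ref{pressure}. Redefine
\[
A^\eps(t)=\int_0^1(d^\eps+P^2)(t+\Lambda\tau)\,d\tau,
\]
which is still bounded in $L^1$. Fix $t\in\mathcal S$ and a subsequence on which $A^\eps(t)$ is bounded. Constants may now depend on these choices. Set $\tphi=J_\eps*\phi^\eps$.

\begin{lemma}\label{phit}
On the window at $t$, with norms taken over $(0,1)\times\omega'$, the following holds.
\begin{enumerate}
\item[(i)] $\eps\|\nabla\tphi\|_{L^\infty}+\|\nabla^2\tphi\|_{L^2}+\|\nabla\tphi\|_{L^4}\le C$ and $\|\partial_s\tphi\|_{L^2}+\eps\|\partial_s\nabla\tphi\|_{L^2}\le C\eps$.
\item[(ii)] $\nabla(\phi^\eps-\tphi)=e_1+e_2$, with $\|e_1\|_{L^1}\le C\eps^2$ and $\|e_2\|_{L^2}\le C\eps|\ln\eps|^{1/2}$.
\item[(iii)] $\tphi\to\phi(t)$ uniformly.
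\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{split}, $\|\tphi\|_{H^2(\omega')}\le C(1+P)$ at each time. The $L^4$ bound follows from Ladyzhenskaya's inequality. The other bounds follow from \eqref{bounds} and \eqref{trud}.

(ii) Let $K_\ell=\nabla(\mathsf L-J_\ell*\mathsf L)$. By Newton's theorem, $K_\ell$ is supported in the disk of radius $\ell$, and $|K_\ell(x)|\le C/|x|$. Set
\[
e_1=K_{\eps^2}*(\eta\rho),\qquad e_2=K*(\eta\rho)+\nabla(\phi^r-J_\eps*\phi^r),\qquad K=K_\eps-K_{\eps^2}.
\]
The bound on $e_1$ follows from $\|K_{\eps^2}\|_{L^1}\le C\eps^2$. The last term of $e_2$ is $O(\eps)$ in $L^2$.

The kernel $K$ is supported in the disk of radius $\eps$ and is bounded by $C/(|x|+\eps^2)$. Hence $\|K\|_{L^2}^2\le C|\ln\eps|$. Tile the plane by squares $Q$ of side $\eps/4$. By the Cauchy--Schwarz inequality,
\[
\|K*(\eta\rho)\|_{L^2_x}^2\le C\|K\|_{L^2}^2\iint_{|x-y|\le2\eps}\fn(x)\fn(y)\le C|\ln\eps|\sum_Q\Big(\int_Q\fn\Big)^2\le C\eps^2|\ln\eps|\,P^2 .
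\]

(iii) At some time of the window we have $P\le C$. At that time, every disk of radius $\ell\ge\eps$ carries an $\fn$-mass at most $C\ell$. Test the continuity equations against a bump function of radius $2\ell$. Since $\int\|j_a\|_{L^1}\,ds\le C\eps T$ over the window, the mass of a disk of radius $\ell$ is at most $C(\ell+\eps T/\ell)$ at \emph{every} time of the window.

Let $\ell_0=\sqrt{\eps T}=(\eps/\nu)^{1/4}$. The mass of a disk of radius $\ell$ is then at most $C\max(\ell,\ell_0)$. Now $|J_\eps*\mathsf L(x)|\le C\ln(1/(|x|+\eps))$ for small $|x|$. So, for small fixed $\ell$, the charges within distance $\ell$ of a point contribute at most
\[
C\big(\ell|\ln\ell|+\ell_0|\ln\eps|\big)
\]
to $J_\eps*\mathsf L*(\eta\rho)$ at that point. By assumption, $\ell_0|\ln\eps|\to0$. The remaining charges contribute a function with Lipschitz constant $C/\ell$, and $\phi^r$ is uniformly H\"older continuous.

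Thus $\tphi$ is asymptotically equicontinuous in $x$, uniformly in $\tau$. It converges to $\phi(t)$ in $L^\infty_\tau L^2_x$ by Lemma~\ref{window}. The convergence is therefore uniform.
\end{proof}

By (iii) and the definition of $\mathcal S$, for small $\eps$ the function $\chi=\chi[\tphi]$ vanishes near $\{\vp=0\}$. It is therefore a smooth function of $(x,v,\tphi)$, odd and compactly supported in $v$. It depends only on invariants of the streaming operator associated with $\tphi$, so $\cA\cT_{\tphi}\chi=0$. We add the first-order correction of guiding-center theory and set
\[
\chi_1=-\cG^{-1}\cT_{\tphi}\chi,\qquad\chi^\eps=\chi+\eps\chi_1,\qquad\text{so that}\qquad(\cT_{\tphi}+\eps^{-1}\cG)\chi^\eps=\eps\,\cT_{\tphi}\chi_1 .
\]
The function $\chi_1$ is even in $v$ and has zero gyroaverage. Consequently
\begin{equation}\label{zero}
\Pi\chi^\eps=0,\qquad\Pi\cT_{\tphi}\chi_1=0,
\end{equation}
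the second identity holding by parity. Moreover $\chi_1$ is affine in $\nabla\tphi$, with coefficients that are smooth in $(x,v,\tphi)$. By (i), $\chi^\eps$ and $\nabla_v\chi^\eps$ are bounded, and
\[
|\cT_{\tphi}\chi_1|\le C\big(1+|\nabla\tphi|^2+|\nabla^2\tphi|\big),\qquad|\partial_s(e^{-\tphi}\chi^\eps)|\le C\big(|\partial_s\tphi|+\eps|\partial_s\nabla\tphi|\big).
\]

Fix $\vartheta\in C_c^\infty(0,1)$ with integral $1$, and let $\Theta=\vartheta(\tau)\,e^{-\tphi}\chi^\eps$. In \eqref{keq}, write
\[
\cT_{\phi^\eps}k^\eps=\cT_{\tphi}k^\eps-\eps\,(e_1+e_2)\cdot\nabla_vg^\eps,
\]
and test against $\Theta/\eps$. By \eqref{zero}, $\bar k^\eps$ drops out of the transport terms. With all brackets integrated over $\tau\in(0,1)$, we find
\begin{align*}
\nu\Big[(\nabla_vg^\eps,\nabla_v\Theta)-V\big(\bar k^\eps(1-\bar k^\eps)q,\Theta\big)\Big]
&=(g^\eps,\partial_s\Theta)+\eps\big(g^\eps,\vartheta e^{-\tphi}\cT_{\tphi}\chi_1\big)\\
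&\quad+\big((e_1+e_2)\cdot\nabla_vg^\eps,\Theta\big)+\big(k^\eps(1-k^\eps)\Phi^\eps,\Theta\big)+\nu\eps\,(r^\eps,\Theta).
\end{align*}
We estimate the right-hand side by \eqref{gb} and Lemma~\ref{phit}.
\begin{itemize}
\item The first term is $O(T^{-1}+\eps)$, and the second is $O(\eps)$.
\item The term with $e_2$ is $O(\eps|\ln\eps|^{1/2})$.
\item In the term with $e_1$, integrate by parts in $v$ and use $|g^\eps|\le1/\eps$. This gives $O(\eps)$.
\item Since $\Pi\Theta=0$, we may subtract $\bar k^\eps(1-\bar k^\eps)$ from $k^\eps(1-k^\eps)$. The difference is at most $\eps|g^\eps|$, so the term with $\Phi^\eps$ is $O(\eps)$.
\item The last term is $O(\nu\eps)$.
\end{itemize}
All these terms are $o(\nu)$, because $\nu T\to\infty$ and $\eps|\ln\eps|^4/\nu\to0$. So the square bracket tends to zero.

By Lemma~\ref{phit}, $\Theta$ and $\nabla_v\Theta$ converge in $L^2$ to $\vartheta e^{-\phi(t)}\chi[\phi(t)]$ and to its $v$-gradient. By Lemma~\ref{window}, $\bar k^\eps\to k(t)$ on the window. Therefore
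\[
X^\eps(t)=\int_0^1\vartheta(\tau)\big(\nabla_vg^\eps(t+\Lambda\tau),e^{-\phi(t)}\nabla_v\chi[\phi(t)]\big)\,d\tau-V\big(k(1-k)q,e^{-\phi(t)}\chi[\phi(t)]\big)
\]
tends to zero along our subsequence. The function $\chi[\phi(t)]$ and its $v$-gradient are bounded uniformly in $t\in\mathcal S$, so $|X^\eps|\le C(1+\sqrt{A^\eps})$. Lemma~\ref{glob} gives $X^\eps\to0$ in $L^1(\mathcal S)$.

On the other hand, $X^\eps$ converges weakly to the difference of the two sides of \eqref{orth2}. This pro, proves \eqref{orth2}, hence \eqref{orth} and \eqref{goal}. The proof of Theorem~\ref{main} is complete.\qed

\section{Extensions and perspectives}\label{s:ext}

\subsubsection*{Uniqueness}
If \eqref{limit} has a unique solution in the class of Theorem~\ref{main}, and if the initial radial densities converge, then the whole family converges. The obstacles to uniqueness are the degeneracy of $D$ at the axis and, in the banana regime, the dependence of the trapped region on $\phi$.

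\subsubsection*{Three-dimensional fluctuations}
Axisymmetry is used in two ways. It gives \eqref{pstar}, and it makes the Poisson equation two-dimensional, so that the entropy bounds the potential. Without it, the radial balance contains the term $\eps^{-1}\int\zeta'(\psi)\,n_a\,\partial_\varphi\phi$. This is the turbulent flux, and we do not know how to control it by the free energy.

\subsubsection*{Quasineutrality and other collision operators}
Our estimates are not uniform as $\delta\to0$. The collision operator is the thermal bath of \cite{HR}. An operator that conserves momentum and energy would add the toroidal rotation and the temperature to the slow variables, and would require new estimates.

\appendix

\section{Pressure estimate: proof of Proposition~\ref{pressure}}\label{app:p}

In the poloidal plane, set
\[
Y_0=\frac x{2\pi|x|^2}*(J_\eps*\fn),\qquad Y=J_\eps*Y_0,\qquad X=\eta Y .
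\]
We view $X$ as an axisymmetric poloidal vector field on $\Omega$. By the Calder\'on--Zygmund inequality and direct bounds on the kernels, on $\omega$,
\[
\|Y\|_{H^1}\le CP,\qquad\|Y\|_{W^{1,\infty}}\le CP/\eps,\qquad\|Y\|_{L^\infty}\le C/\eps .
\]
By the continuity equations, we also have
\[
\|\partial_sY\|_{L^\infty}\le C\eps^{-2}\sum_a\|j_a\|_{L^1}\le C\sqrt d/\eps .
\]
Write $\int v\otimes v\,f_a\,dv=n_a\mathrm{Id}+\mathsf S_a$, with $\mathsf S_a=\int v\otimes(vf_a+\nabla_vf_a)\,dv$. The bound on the kinetic energy gives $\|\mathsf S_a\|_{L^1}\le C\eps\sqrt d$.

Test \eqref{vfp} against $v\cdot X$ and sum over the species. The loop voltage does not contribute, and we get
\begin{align*}
\int n\dv X&=\int\rho\,\nabla\phi\cdot X+\sum_a\Big[\sqrt{m_a}\Big(\partial_s\!\int j_a\cdot X-\int j_a\cdot\partial_sX\Big)-\int\mathsf S_a:\nabla X\Big]\\
&\quad+O(\eps^{-1})\sum_a\int|j_a||X| .
\end{align*}
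The left-hand side equals $2\pi P^2+O(\int n|Y|)=2\pi P^2+O(P)$. The total derivative contributes $O(\nu\eps)$ after integration in $t$. The term with $\partial_sX$ is $O(d)$. The last two terms are $O(\sqrt d\,P)$, by the bounds above and \eqref{trud}.

It remains to estimate the electric force. Apply \eqref{split} with a cutoff $\eta_1$ equal to $1$ near the support of $\eta$. By \eqref{trud}, the part $\phi^r$ contributes $O(P)$. Since $\nabla\mathsf L$ is odd, symmetrization bounds the other part by
\[
C\iint n(x)\,n(y)\,\frac{|\widehat\eta Y(x)-\widehat\eta Y(y)|}{|x-y|^2}\,|x-y|\,\frac{dx\,dy}{|x-y|},\qquad\widehat\eta=\eta R,
\]
that is, by $C\iint n(x)n(y)\,|\widehat\eta Y(x)-\widehat\eta Y(y)|/|x-y|$. Fix $\ell>0$. The region $|x-y|\ge\ell$ contributes at most $CP/\ell$.

For the region $|x-y|\le\ell$, let $\mathfrak M$ be the maximal function of $|\nabla Y_0|$, and let $\mathfrak M_\eps=J_\eps*\mathfrak M$. Convolving the usual pointwise inequality for $Y_0$ gives
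\[
|Y(x)-Y(y)|\le C|x-y|\big(\mathfrak M_\eps(x)+\mathfrak M_\eps(y)\big).
\]
Factor out the smaller of $\widehat\eta(x)$ and $\widehat\eta(y)$. This yields
\[
\frac{|\widehat\eta Y(x)-\widehat\eta Y(y)|}{|x-y|}\le C\big(\widehat\eta\,\mathfrak M_\eps+|Y|\big)(x)+C\big(\widehat\eta\,\mathfrak M_\eps+|Y|\big)(y).
\]
By the entropy bound, a disk of radius $\ell$ has $n$-mass at most $C/|\ln\ell|$. Moreover
\[
\int\fn\,\mathfrak M_\eps=\int(J_\eps*\fn)\,\mathfrak M\le CP^2 .
\]
So this region contributes at most $CP^2/|\ln\ell|+CP$.

For small fixed $\ell$, the term in $P^2$ is absorbed by the left-hand side. This is legitimate because $P\le C/\eps$ is finite. We conclude that
\[
\int_0^{t_1}P^2\le C+C\int_0^{t_1}\big(d+(1+\sqrt d)\,P\big),
\]
and the proposition follows from $\int_0^{t_1}d\le C$.\qed

\section{Existence of free energy solutions}\label{app:ex}

The construction is classical and is not used in the proof of Theorem~\ref{main}, so we only recall it. Extend $B$ and $\nabla\varphi$ to smooth bounded axisymmetric fields on $\R^3$. Add a confining force $-i\nabla\mathcal W$, $i\ge1$, where $\mathcal W\ge0$ is smooth and axisymmetric, vanishes exactly on $\overline\Omega$, and grows quadratically. Extend the Dirichlet Green operator by zero, and compose it on both sides with a radial mollifier of width $1/i$.

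The regularized system has smooth forces and is globally well posed. It preserves axisymmetry and mass. Its solutions satisfy the free energy identity, with the additional term $i\sum_a\iint\mathcal Wf_a$, and the bound $\|f_a(t)\|_{L^\infty}\le e^{C_\eps t}\|f_a(0)\|_{L^\infty}$.

As $i\to\infty$, the mass concentrates in $\Omega$, and the densities stay bounded in $L^{5/3}$. The electric fields are then compact, and we can pass to the limit in the equation inside $\Omega$. The free energy inequality follows by lower semicontinuity.

\begin{thebibliography}{99}
\bibitem{BE} N. Ben Abdallah, R. El Hajj, \emph{Diffusion and guiding center approximation for particle transport in strong magnetic fields}, arXiv:1005.2890.
\bibitem{BCT} R. J. Bickerton, J. W. Connor, J. B. Taylor, \emph{Diffusion driven plasma currents and bootstrap tokamak}, Nature Phys. Sci. 229 (1971).
\bibitem{BV2} M. Bostan, A.-T. Vu, \emph{Asymptotic behavior of the two-dimensional Vlasov--Poisson--Fokker--Planck equation with a strong external magnetic field}, arXiv:2303.15009.
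\bibitem{BV3} M. Bostan, A.-T. Vu, \emph{Long time behavior for collisional strongly magnetized plasma in three space dimensions}, arXiv:2303.16669.
\bibitem{Degond} P. Degond, \emph{Global existence of smooth solutions for the Vlasov--Fokker--Planck equation in 1 and 2 space dimensions}, Ann. Sci. \'Ec. Norm. Sup\'er. 19 (1986).
\bibitem{Delort} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. 4 (1991).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).
\bibitem{DGG} T. D. Drivas, D. Ginsberg, H. Grayer II, \emph{On the distribution of heat in fibered magnetic fields}, arXiv:2210.09968.
\bibitem{EM} N. El Ghani, N. Masmoudi, \emph{Diffusion limit of the Vlasov--Poisson--Fokker--Planck system}, Commun. Math. Sci. 8 (2010).
\bibitem{FR} F. Filbet, L. M. Rodrigues, \emph{Asymptotics of the three-dimensional Vlasov equation in the large magnetic field limit}, J. \'Ec. polytech. Math. 7 (2020).
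\bibitem{GS} A. A. Galeev, R. Z. Sagdeev, \emph{Transport phenomena in a collisionless plasma in a toroidal magnetic system}, Sov. Phys. JETP 26 (1968).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, \emph{Nonlinear diffusion limit for a system with nearest neighbor interactions}, Comm. Math. Phys. 118 (1988).
\bibitem{HS} P. Helander, D. J. Sigmar, \emph{Collisional Transport in Magnetized Plasmas}, Cambridge University Press, 2002.
\bibitem{Herda} M. Herda, \emph{On massless electron limit for a multispecies kinetic system with external magnetic field}, arXiv:1504.08139.
\bibitem{HR} M. Herda, L. M. Rodrigues, \emph{Anisotropic Boltzmann--Gibbs dynamics of strongly magnetized Vlasov--Fokker--Planck equations}, Kinet. Relat. Models 12 (2019); arXiv:1610.05138.
\bibitem{HH} F. L. Hinton, R. D. Hazeltine, \emph{Theory of plasma transport in toroidal confinement systems}, Rev. Mod. Phys. 48 (1976).
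\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.
\bibitem{PS} D. Pfirsch, A. Schl\"uter, Report MPI/PA/7/62, Max-Planck-Institut, 1962.
\bibitem{RHH} M. N. Rosenbluth, R. D. Hazeltine, F. L. Hinton, \emph{Plasma transport in toroidal confinement systems}, Phys. Fluids 15 (1972).
\bibitem{Ware} A. A. Ware, \emph{Pinch effect for trapped particles in a tokamak}, Phys. Rev. Lett. 25 (1970).
\end{thebibliography}

\end{document}
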